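\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\B}{\mathbf B}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{A Short Proof of Brown's Theorem on $q$-Ample Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Brown says that the $q$-amplitude of a line bundle on a complex
projective scheme can be tested on its reduced augmented base locus. We give a
one-page proof, in which a cohomology group vanishes because a map onto it
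factors through zero. The only vanishing theorem used is Serre's, so the result
holds for projective schemes over any noetherian ring.
\end{abstract}
\maketitle

\section{Introduction}

Totaro \cite{Tot} studies the line bundles which satisfy Serre's vanishing
theorem above a fixed degree $q\geq 0$. A line bundle $L$ on a projective scheme
$X$ is \emph{$q$-ample} if each coherent sheaf $\cF$ has
$H^i(X,\cF\otimes L^{\otimes m})=0$ for all $i>q$ once $m$ is large enough.

For $q=0$ this is ordinary amplitude, whose failure is recorded by the augmented
base locus $\B_+(L)$. K\"uronya \cite{Kur} showed that over $\C$ the bound
$\dim\B_+(L)\leq q$ forces $L$ to be $q$-ample. Brown \cite[Thm 1.1]{Bro} then
found a necessary and sufficient condition, which is the case $R=\C$ of the
theorem below. The purpose of this note is to give a short and elementary proof.

\begin{theorem}\label{main}
Let $X$ be a projective scheme over a noetherian ring $R$, let $L$ be a line
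bundle on $X$, and let $Y$ be $\B_+(L)$ with its reduced scheme structure. Then
$L$ is $q$-ample if and only if $L|_Y$ is $q$-ample.
\end{theorem}

Here $X$ may be reducible or nonreduced, and $L$ need not be big. Matsumura
\cite[Thm 4.1]{Mat} has an analogous result for the curvature of hermitian
metrics.

Brown argues by noetherian induction, cutting $X$ with a section $v$ of $aL-A$,
where $A$ is ample. Multiplication by $v$ leads away from the multiples of $L$,
so his proof needs a vanishing lemma for mixed twists by $L$ and $A$ which is
uniform in the two exponents \cite[Lemma 2.2]{Bro}. It also uses a reduction to
the case where $L$ is $(q+1)$-ample, and Totaro's characterization of
$q$-amplitude by finitely many vanishings \cite[Thm 7.1]{Tot}. The latter is a
characteristic $0$ theorem, proved with a resolution of the diagonal and
reduction modulo $p$. D'Ambra \cite[Thm 3.4]{DAm} has given a second proof of the
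main step, with the same three ingredients.

We keep Brown's noetherian induction, but cut with the product $s=uv$, where $u$
is a section of $A$. This makes all three ingredients unnecessary. Since $s$ is a
section of a multiple of $L$, the inductive hypothesis shows directly that
multiplication by $s^k$ is surjective on the relevant cohomology groups. Since
$s^k$ is divisible by $u^k$, Serre vanishing shows that the same map is zero for
large $k$.

The surjectivity step is classical, and appears in the usual proof of the
Nakai--Moishezon criterion \cite[Thm 1.2.23]{Laz}. The closest argument we know
is Ottem's characterization of ample subvarieties
\cite[Lemma 4.4, Thm 5.4]{Ott}, extended by Halic \cite[Prop 1.4]{Hal}. There the
groups $H^i(\cF(mE))$ stabilize, and their limit is identified with cohomology on
the complement of the divisor $E$. Theorem \ref{mult} below is a variant of this
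argument in which the factorization of $s$ takes the place of the limit.
Stabilization followed by Serre vanishing, for multiples of an ample divisor, also
occurs in the proof of \cite[Thm A]{Kur}. Our handling of supports is the
standard d\'evissage, as in \cite[Prop 2.3]{Ott}. The contribution of this note is
the observation that, with the section $uv$, these devices suffice to prove
Brown's theorem.

Sections \ref{secmult} and \ref{secbase} contain the whole proof. In Section
\ref{secnum} we recall how the theorem gives the numerical criteria of Brown and
D'Ambra, and in Section \ref{secrem} we note that the same argument proves
K\"uronya's vanishing theorem.

\section{The Multiplication Theorem}\label{secmult}

Fix $X$, $L$ and $q$ as in Theorem \ref{main}. We write line bundles additively
and put $\cF(M)=\cF\otimes M$. Call a coherent sheaf $\cF$ on $X$ \emph{good} if
there is an $m_0$ such that
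\[
H^i(X,\cF(mL))=0\qquad\text{for all } i>q \text{ and } m\geq m_0.
\]
Thus $L$ is $q$-ample exactly when every coherent sheaf is good.

We will use Serre's vanishing theorem \cite[III, Thm 5.2, Prop 5.3]{Har}: if $A$
is ample and $\cF$ is coherent on a projective scheme $X$ over a noetherian ring,
then there is a $k_0$ such that $H^i(X,\cF(kA))=0$ for all $i>0$ and $k\geq k_0$.

\begin{theorem}\label{mult}
Let $A$ be an ample line bundle and $a$ a positive integer. Let $s=uv$, where
$u\in H^0(X,A)$ and $v\in H^0(X,aL-A)$. If $\cF$ is a coherent sheaf such that the
kernel and cokernel of $s\colon\cF\to\cF(aL)$ are good, then $\cF$ is good.
\end{theorem}

\begin{proof}
Let $\cK$, $\cG$ and $\cC$ be the kernel, image and cokernel, so that we have
exact sequences
\[
0\to\cK\to\cF\to\cG\to 0,\qquad 0\to\cG\to\cF(aL)\to\cC\to 0.
\]
Choose an $m_0$ which works for both $\cK$ and $\cC$. For $i>q$ and $m\geq m_0$,
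twisting by $mL$ gives exact sequences
\begin{gather*}
H^i(X,\cF(mL))\to H^i(X,\cG(mL))\to H^{i+1}(X,\cK(mL))=0,\\
H^i(X,\cG(mL))\to H^i(X,\cF((m+a)L))\to H^i(X,\cC(mL))=0.
\end{gather*}
Hence $s$ maps $H^i(X,\cF(mL))$ onto $H^i(X,\cF((m+a)L))$. Iterating, we find that
multiplication by $s^k$ is surjective for every $k\geq 1$. This map is the
composite
\[
H^i(X,\cF(mL))\xrightarrow{\ u^k\ }H^i(X,\cF(mL+kA))
\xrightarrow{\ v^k\ }H^i(X,\cF((m+ka)L)).
\]

Apply Serre vanishing to the finitely many sheaves $\cF(mL)$ with
$m_0\leq m<m_0+a$. We get a $k_0\geq 1$ such that the middle group is zero for
these $m$, all $i>q$ and all $k\geq k_0$. By surjectivity the group on the right
is then zero as well. Every integer which is at least $m_0+k_0a$ has the form
$m+ka$ with $m$ and $k$ in these ranges, so $\cF$ is good.
\end{proof}

Note that $s$ is allowed to be a zero divisor on $\cF$.

\section{Restriction to the Augmented Base Locus}\label{secbase}

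We recall the definitions from \cite[Defs 2.1.20, 10.3.2]{Laz}; see \cite{Ush} for
a treatment over a noetherian base.

\begin{definition}
The \emph{stable base locus} $\B(M)$ of a $\Q$-line bundle $M$ is the set of
points at which all sections of all positive integral multiples of $M$ vanish. The
\emph{augmented base locus} of $L$ is $\B_+(L)=\B(L-\epsilon H)$, where $H$ is
ample and $\epsilon>0$ is a sufficiently small rational number.
\end{definition}

The set $\B_+(L)$ does not depend on these choices. We simply fix one $H$ and one
$\epsilon$ with $Y=\B(L-\epsilon H)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cI$ be the ideal sheaf of $Y$. Pushing forward identifies the coherent
sheaves on $Y$ with the coherent sheaves on $X$ killed by $\cI$, and it preserves
cohomology and commutes with twisting by $L$. So $L|_Y$ is $q$-ample if and only
if every coherent sheaf killed by $\cI$ is good. In particular, if $L$ is
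$q$-ample then so is $L|_Y$.

Conversely, suppose that $L|_Y$ is $q$-ample, and let $\cF$ be a coherent sheaf on
$X$. We must show that $\cF$ is good. By noetherian induction we may assume that
all coherent sheaves with strictly smaller support are good.

If $\Supp\cF\subseteq Y$, then $\cI^r\cF=0$ for some $r$. Each quotient
$\cI^j\cF/\cI^{j+1}\cF$ is killed by $\cI$, and so is good. An extension of good
sheaves is good by the long exact sequence, hence $\cF$ is good.

Otherwise, pick $x\in\Supp\cF$ outside $Y$. By definition there are a positive
integer $a$, with $a\epsilon$ an integer, and a section $v$ of $aL-a\epsilon H$
which does not vanish at $x$. Replacing $a$ by a multiple and $v$ by the
corresponding power, we may assume that the ample line bundle $A=a\epsilon H$ is
globally generated. Choose a section $u$ of $A$ which does not vanish at $x$. Then
$uv\colon\cF\to\cF(aL)$ is an isomorphism at $x$, so its kernel and cokernel are
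supported in $\Supp\cF\setminus\{x\}$. They are good by the inductive hypothesis,
and $\cF$ is good by Theorem \ref{mult}.
\end{proof}

The proof never uses that $\epsilon$ is small, so it also gives Brown's
restriction theorem \cite[Thm 2.1]{Bro}.

\begin{corollary}\label{restrict}
Let $D$ be the zero scheme of a section of a line bundle $L'$ on $X$, and suppose
that $\alpha L-\beta L'$ is ample for some positive integers $\alpha,\beta$. If
$L|_D$ is $q$-ample, then $L$ is $q$-ample.
\end{corollary}

\begin{proof}
Take $H=\alpha L-\beta L'$ and $\epsilon=1/\alpha$. The reduced scheme
$\B(L-\epsilon H)=\B(L')$ is a closed subscheme of $D$, so $L$ is $q$-ample on it.
The proof above applies with this scheme in place of $Y$.
\end{proof}

\section{A Numerical Criterion}\label{secnum}

From now on we work over $\C$. When $\B_+(L)$ is small enough, Theorem \ref{main}
becomes a numerical statement, through the following result of Totaro.

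\begin{theorem}[{\cite[Thm 9.1]{Tot}}]\label{top}
A line bundle $M$ on an integral complex projective scheme of dimension $d\geq 1$
is $(d-1)$-ample if and only if $-M$ is not pseudoeffective.
\end{theorem}

For $X$ of pure dimension, the resulting equivalence is due to D'Ambra
\cite[Thm 3.7]{DAm}.

\begin{corollary}\label{numerical}
Suppose that $\dim\B_+(L)\leq q+1$. Then $L$ is $q$-ample if and only if there is
no integral closed subscheme $Z\subseteq X$ of dimension $q+1$ on which $-L$ is
pseudoeffective. It suffices to test those $Z$ which are components of $\B_+(L)$.
\end{corollary}

\begin{proof}
If $L$ is $q$-ample then so is each $L|_Z$, and Theorem \ref{top} applies.
Conversely, suppose that $-L$ is pseudoeffective on no $(q+1)$-dimensional
component of $Y$. Then $L$ is $q$-ample on these components by Theorem \ref{top},
and on the others because they have dimension at most $q$. A line bundle which is
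$q$-ample on each irreducible component of a projective scheme is $q$-ample
\cite[Prop 2.3]{Ott}. So $L|_Y$ is $q$-ample, and Theorem \ref{main} finishes the
proof.
\end{proof}

A big line bundle on a variety of dimension $n\geq 2$ has $\dim\B_+(L)\leq n-1$.
Taking $q=n-2$ therefore recovers Brown's criterion \cite[Cor 1.2]{Bro}.

\section{Further Remarks}\label{secrem}

Fujita's vanishing theorem \cite[Thm 1.4.35]{Laz} says that on a complex
projective scheme, the bound $k_0$ in Serre's theorem can be chosen to work
simultaneously for all the sheaves $\cF(N)$ with $N$ nef. Substituting it for
Serre's theorem in our argument gives a short proof of K\"uronya's generalization.

\begin{theorem}[{\cite[Thm C]{Kur}}]
Let $X$ be a complex projective scheme, and let $q\geq 0$ satisfy
$\dim\B_+(L)\leq q$. For each coherent sheaf $\cF$ there is an $m_0$ such that
$H^i(X,\cF(mL+N))=0$ for all $i>q$, all $m\geq m_0$ and all nef line bundles $N$.
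\end{theorem}

\begin{proof}
Redefine a good sheaf to be one satisfying this conclusion. Theorem \ref{mult}
remains true: twist every sheaf in its proof by $N$, and note that $m_0$ is
independent of $N$ by hypothesis, and $k_0$ by Fujita's theorem. Sheaves supported
in $\B_+(L)$ are good, since they have no cohomology above the dimension of their
support. For all other sheaves, the inductive step in the proof of Theorem
\ref{main} applies unchanged.
\end{proof}

\end{document}
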